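\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\allowdisplaybreaks

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathscr{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A short proof of the gradient estimate\\
for Cheeger-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
\noindent{\bf Abstract}. Consider a complete metric measure space with local
doubling, a local weak $L^2$-Poincar\'e inequality and a heat semigroup
curvature condition. We give a short proof of Jiang's gradient estimate for
solutions of $Lu=-\lambda u$ on such a space. A projection in Hilbert space
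shows that every solution agrees locally with a globally defined function
whose Laplacian is bounded. For such functions the estimate reduces to an
ordinary differential inequality. The proof uses neither heat kernels nor
H\"older regularity.
\end{minipage}
\end{center}

\section{Introduction}

Koskela, Rajala and Shanmugalingam \cite{krs} found a curvature condition,
expressed through the heat semigroup, under which Cheeger-harmonic functions on
Ahlfors regular spaces with a Poincar\'e inequality are locally Lipschitz.
Jiang made their result quantitative in \cite{ji11} and extended it to doubling
measures in \cite{ji14}, obtaining a metric counterpart of the Cheng--Yau
estimate \cite{chy}. Our purpose is to give a simpler proof of the main theorem
of \cite{ji14}.

The setting is that of \cite{ji14}. The metric space $(X,d)$ is complete and
pathwise connected, and the Borel measure $\mu$ is positive and finite on
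balls. We assume that $\mu$ is {\it locally $Q$-doubling} for some
$Q\in(1,\infty)$: to every $R_0>0$ corresponds a constant $C_Q(R_0)$ with
\begin{equation}\label{doub}
\mu(B(x,s))\le C_Q(R_0)\Big(\frac sr\Big)^Q\mu(B(x,r)),
\qquad x\in X,\quad 0<r<s\le R_0 .
\end{equation}
We also assume a {\it local weak $L^2$-Poincar\'e inequality}: to every $R_0>0$
corresponds a constant $C_P(R_0)$ with
\begin{equation}\label{poin}
\fint_{B}|g-g_B|\,d\mu\le C_P(R_0)\,r\Big(\fint_{2B}(\Lip g)^2\,d\mu\Big)^{1/2}
\end{equation}
whenever $g$ is Lipschitz and $B$ is a ball of radius $r<R_0$. Here
$g_B=\fint_Bg\,d\mu$ is the mean of $g$ over $B$, and $\Lip g$ is its pointwise
upper Lipschitz constant.

For an open set $\Omega$, completing the locally Lipschitz functions in the norm
$\|g\|_{L^2(\Omega)}+\|\Lip g\|_{L^2(\Omega)}$ gives the space
$H^{1,2}(\Omega)$. Fix a Cheeger derivative operator $D$; see Section 2. Given
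$f\in L^2(\Omega)$, we write $Lu=f$ in $\Omega$ if $u\in H^{1,2}(\Omega)$ and
\[
-\int_\Omega Du\cdot D\phi\,d\mu=\int_\Omega f\phi\,d\mu
\]
for every Lipschitz $\phi$ compactly supported in $\Omega$. Solutions of $Lu=0$
are called {\it Cheeger-harmonic}.

Let $A$ be the generator, and $T_t=e^{tA}$ the semigroup, of the Dirichlet form
$\E(g,h)=\int_XDg\cdot Dh\,d\mu$ on $H^{1,2}(X)$. The {\it heat semigroup
curvature condition} asks for a nondecreasing function $c_\kappa\ge0$ on
$(0,\infty)$ such that, almost everywhere,
\begin{equation}\label{curv}
T_t(g^2)-(T_tg)^2\le\big(2t+c_\kappa(T)t^2\big)\,T_t(|Dg|^2),
\qquad g\in H^{1,2}(X),\quad 0<t<T .
\end{equation}

The main result is the following.

\begin{thm}\label{t1.1}
Assume \eqref{doub}, \eqref{poin} and \eqref{curv}. Let $B=B(y_0,R)$ and
$\lambda\in L^\infty(2B)$, and suppose that $Lu=-\lambda u$ in $2B$. Then
\[
\||Du|\|_{L^\infty(B)}\le C\big(1+R^2\|\lambda\|_{L^\infty(2B)}\big)^{Q/2+2}
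\Big(\frac1R+\sqrt{c_\kappa(R^2)}\Big)\fint_{2B}|u|\,d\mu ,
\]
where $C=C(Q,C_Q(2R),C_P(2R))$.
\end{thm}

This is \cite[Theorem 1.1]{ji14}, with the dependence on $\lambda$ made
explicit and without the hypothesis of stochastic completeness. As in
\cite[Theorem 1.2]{ji14}, Harnack's inequality turns it into a logarithmic
gradient estimate.

\begin{thm}\label{t1.2}
Assume \eqref{doub}, \eqref{poin} and \eqref{curv}. Let $B=B(y_0,R)$, and let
$u$ be positive and Cheeger-harmonic in $2B$. Then, almost everywhere in $B$,

{\rm(i)} $|Du|/u\le C\big(\sqrt{c_\kappa(R^2)}+1/R\big)$ with
$C=C(Q,C_Q(2R),C_P(2R))$;

{\rm(ii)} $|Du|/u\le C\big(1+\sqrt{c_\kappa(1)}+1/R\big)$ with
$C=C(Q,C_Q(1),C_P(1))$.
\end{thm}

In \cite{ji14}, part (ii) is stated for $c_\kappa(1)>0$ and without the summand
$1$. That form follows if $C$ may depend on $c_\kappa(1)$, and
Remark \ref{r4.1} shows that this dependence is necessary.

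Two routes to Theorem \ref{t1.1} are known. The first, taken in
\cite{krs,ji11,ji14} and by Kell \cite{ke}, goes back to Caffarelli and Kenig
\cite{ck}. One multiplies $u$ by a cut-off function $\psi$ and shows that a heat
kernel average of $|D(\psi u)|^2$ is almost monotone in time. The Laplacian of
$\psi u$ is not known to be bounded, and most of the work goes into the error
terms. In \cite{ji14} they are controlled by two-sided Gaussian bounds, a
Caccioppoli inequality for the heat kernel, and the H\"older continuity of $u$.

The second route passes from \eqref{curv} to the Bakry--\'Emery estimate (see
\cite{bak}), and then to an $L^\infty$ bound for $DT_t$. Coulhon, Jiang, Koskela
and Sikora \cite{cjks} deduce from such a bound the gradient estimate for
harmonic functions, using finite propagation speed and spectral multipliers.
They then reach the Poisson equation through potential estimates. Equivalences
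of this kind at a fixed scale appear in the recent work of Baudoin and Yang
\cite[Theorems C and D]{by}.

We replace $\psi u$ by the nearest function, in $H^{1,2}(X)$, whose Laplacian
obeys a suitable pointwise constraint. If the constraint is loose enough, this
function is {\it equal} to $u$ on a smaller ball (Proposition \ref{ext}). This
step needs no curvature condition. It leaves us with a global function whose
Laplacian is bounded, and for such a function the monotonicity argument has no
cut-off errors (Proposition \ref{glob}). Apart from the basic calculus of $D$
and $T_t$, the only result quoted in the proof of Theorem \ref{t1.1} is the
Sobolev inequality.

Proposition \ref{ext} appears to be new, but its ingredients are not. The
projection is a two-sided variant of partial balayage \cite{gs}, and Gigli and
Mosconi \cite{gm} used obstacle problems to build cut-off functions with bounded
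Laplacian under curvature-dimension bounds. The exact agreement with $u$ is an
instance of the dead core phenomenon for equations with strong absorption
\cite{br,dv}. The quantity differentiated in Proposition \ref{glob} is modelled
on the functional of \cite{ck,krs,ji14}. Under the Bakry--\'Emery condition, an
inequality of the same type was proved differently by Ambrosio, Mondino and
Savar\'e \cite[Theorem 3.1]{ams}, following Coulhon and Sikora
\cite[Proposition 3.6]{cs}.

Section 2 collects the standard tools. Section 3 contains the two propositions,
and Section 4 deduces Theorems \ref{t1.1} and \ref{t1.2}.

Balls are open, and $sB(x,r)=B(x,sr)$. From now on $R>0$ is fixed, and $C$
stands for a constant, not always the same, that depends only on $Q$, $C_Q(2R)$
and $C_P(2R)$. As in \cite{ji14}, we do not display the dependence on the fixed
constant that compares $|Dg|$ with $\Lip g$. Pointwise relations between
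functions hold almost everywhere, and $\|\cdot\|_\infty$ is the norm of
$L^\infty(X)$.

\section{Preliminaries}

\subsection{The Cheeger derivative and the Sobolev inequality}

A Cheeger derivative operator \cite{ch} assigns linearly to each
$g\in H^{1,2}(\Omega)$ a measurable field $Dg$ with values in finite-dimensional
inner product spaces, in such a way that $|Dg|$ is uniformly comparable to
$\Lip g$ for locally Lipschitz $g$. It obeys the Leibniz rule and the chain rule
for piecewise $C^1$ Lipschitz functions, and $Dg=0$ on each level set of $g$.

By the {\it cut-off function of} $B=B(x,r)$ we mean
$\zeta=\min\{1,(3-2d(x,\cdot)/r)_+\}$. It equals $1$ on $B$ and satisfies
$|D\zeta|\le C/r$. Its support lies in $2B$ and is compact, by completeness and
\eqref{doub}. If $\eta$ is Lipschitz with compact support in $\Omega$ and
$g\in H^{1,2}(\Omega)$, then $\eta g\in H^{1,2}(X)$, and by density $\eta g$ is
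an admissible test function for equations in $\Omega$.

Put $n=Q+2$ and $\sigma=n/(n-2)$. We use the Sobolev inequality in the following
form. Under \eqref{doub} and \eqref{poin} there is an absolute constant
$\theta\in(0,1)$ such that
\begin{equation}\label{sob}
\Big(\fint_B|g|^{2\sigma}\,d\mu\Big)^{1/\sigma}
\le C\fint_B\big(r^2|Dg|^2+g^2\big)\,d\mu
\end{equation}
for every ball $B$ of radius $r\le\theta R$ and every $g\in H^{1,2}(X)$
compactly supported in $B$. See \cite[Theorem 5.1]{hak}, and
\cite[Section 5]{bb} for the version with local hypotheses. The factor $\theta$
only ensures that the hypotheses are used at scales below $2R$. Balls of radius
at most $\theta R$ will be called {\it small}.

\subsection{The Dirichlet form and its semigroup}

We recall some general facts about Dirichlet forms; see \cite{fot}. The operator
$A$ is self-adjoint and nonpositive on $L^2(X)$, and
$\E(v,g)=-\int_Xg\,Av\,d\mu$ for $v$ in its domain $D(A)$ and $g\in H^{1,2}(X)$.
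In particular $Lv=Av$ in every open set. The operators $T_t$ are symmetric,
preserve positivity and contract every $L^p(X)$, $1\le p\le\infty$. Consequently
$(T_tg)^2\le T_t(g^2)$. For $g\in L^2(X)$, the curve $t\mapsto T_tg\in L^2(X)$ is
continuous on $[0,\infty)$ and smooth on $(0,\infty)$. Its derivative is
$AT_tg$, which equals $T_tAg$ when $g\in D(A)$.

\subsection{The mean value inequality}

The next lemma is Moser's classical local bound \cite{mo}. We include a proof to
keep the paper self-contained.

\begin{lem}\label{mean}
Assume \eqref{doub} and \eqref{poin}. Let $B=B(x,r)$ with $2B$ small. Suppose
that $Lw=f$ in $2B$, where $f\in L^2(2B)$ and $wf\ge-aw^2$ for a constant
$a\ge0$. Then
\[
\|w\|_{L^\infty(B)}\le C(1+ar^2)^{n/2}\fint_{2B}|w|\,d\mu .
\]
\end{lem}

\begin{proof}
Let $\zeta$ be the cut-off function of $B$. For $p\ge2$ and $k>0$ put
\[
\eta=\zeta^{1+n(p-1)/2},\qquad \omega=\min\{|w|,k\}^{p/2-1},\qquad z=\omega w ,
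\]
with $\omega=1$ if $p=2$. Both $z$ and $\omega^2w$ are Lipschitz functions of
$w$, and the chain rule gives $|Dz|\le\frac p2\omega|Dw|$ and
$Dw\cdot D(\omega^2w)\ge\omega^2|Dw|^2$. Testing the equation with
$\eta^2\omega^2w$, we get
\[
\int\eta^2\omega^2|Dw|^2\,d\mu
\le2\int\eta\omega|Dw|\,|z|\,|D\eta|\,d\mu+a\int\eta^2z^2\,d\mu .
\]
By Young's inequality the left side is at most
$\int(4|D\eta|^2+2a\eta^2)z^2\,d\mu$. Hence
\[
\int|D(\eta z)|^2\,d\mu\le3p^2\int\big(|D\eta|^2+a\eta^2\big)z^2\,d\mu .
\]
Note that $\eta^2+r^2|D\eta|^2\le Cp^2\zeta^{np-n}$ and
$\eta^{2\sigma}=\zeta^{n\sigma p-n}$. Applying \eqref{sob} to $\eta z$ on $2B$
and letting $k\to\infty$, we therefore obtain
\[
\|g\|_{L^{\sigma p}(\nu)}\le\big(Cp^4(1+ar^2)\big)^{1/p}\|g\|_{L^p(\nu)},
\]
where $g=\zeta^n|w|$ and $d\nu=\mu(2B)^{-1}\zeta^{-n}\,d\mu$ on $\{\zeta>0\}$.
Iterate this along $p_j=2\sigma^j$, $j\ge0$. Since $\sum_j1/p_j=n/4$ and
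$\sum_j(\log p_j)/p_j<\infty$,
\[
\|g\|_{L^\infty(\nu)}^2\le C(1+ar^2)^{n/2}\|g\|_{L^2(\nu)}^2 .
\]
The right side is finite because
$\|g\|_{L^2(\nu)}^2=\fint_{2B}\zeta^nw^2\,d\mu$. This mean is at most
$\|g\|_{L^\infty(\nu)}\fint_{2B}|w|\,d\mu$, and $g=|w|$ on $B$, so the lemma
follows.
\end{proof}

\section{From global to local}

In this section we prove the following estimate for the Poisson equation.

\begin{thm}\label{t3.1}
Assume \eqref{doub}, \eqref{poin} and \eqref{curv}. Let $B=B(x,r)$ with $4B$
small, and let $Lu=f$ in $4B$ with $u,f\in L^\infty(4B)$. Then
\[
\||Du|\|_{L^\infty(B)}\le C\Big(\frac1r+\sqrt{c_\kappa(r^2)}\Big)
\big(\|u\|_{L^\infty(4B)}+r^2\|f\|_{L^\infty(4B)}\big).
\]
\end{thm}

Taking $f=g(\cdot,u)$ and covering $B(y_0,R)$ by balls of radius $\theta R/4$,
one recovers the estimate of \cite[Theorem 3.1]{ji14} for the equation
$Lu=g(x,u)$.

The first step extends $u$ from $B$ to all of $X$.

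\begin{prop}\label{ext}
Assume \eqref{doub} and \eqref{poin}. Let $B$, $u$ and $f$ be as in
Theorem \ref{t3.1}, and put $M=\|u\|_{L^\infty(4B)}+r^2\|f\|_{L^\infty(4B)}$.
Then there is $v\in D(A)$ such that
\[
v=u\ \text{ on }B\qquad\text{and}\qquad\|v\|_\infty+r^2\|Av\|_\infty\le CM .
\]
\end{prop}

\begin{proof}
We may suppose that $M>0$. Let $N>0$ be a constant, to be chosen in Step 3.

\smallskip
{\it Step 1: the projection.} Give $H^{1,2}(X)$ the inner product
$\langle g,k\rangle=\int_Xgk\,d\mu+r^2\E(g,k)$. The resolvent $G=(1-r^2A)^{-1}$
is bounded from $L^2(X)$ to $H^{1,2}(X)$, takes values in $D(A)$, and satisfies
$\langle Gh,k\rangle=\int_Xhk\,d\mu$. The set
\[
K=\{h\in L^2(X):\ |h|\le(N+1)M\chi_{2B}\}
\]
is convex and weakly compact, so $G(K)$ is convex and closed in $H^{1,2}(X)$.

Let $\psi$ be the cut-off function of $2B$. Let $v=Gh$, $h\in K$, be the point
of $G(K)$ nearest to $\psi u$, and put $w=\psi u-v$. Then
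\[
\int_Xw(h'-h)\,d\mu=\langle w,Gh'-v\rangle\le0\qquad\text{for all }h'\in K .
\]
For $h'=(N+1)M\chi_{2B}\sgn w$ the integrand is nonnegative, so it vanishes.
Thus
\begin{equation}\label{bang}
wh=(N+1)M|w|\quad\text{on }2B .
\end{equation}

{\it Step 2: the bounds on $v$.} Let $m=\|u\|_{L^\infty(4B)}$ and $k=(v-m)_+$.
Where $k>0$ we have $w<0$, and hence $h\le0$, by \eqref{bang} and because $h=0$
off $2B$. Therefore
\[
\int_Xk^2\,d\mu\le\langle v,k\rangle=\int_Xhk\,d\mu\le0 .
\]
So $v\le m$, and in the same way $v\ge-m$. Since $r^2Av=v-h$, we conclude that
\[
|v|\le M,\qquad |w|\le2M,\qquad r^2|Av|\le(N+2)M .
\]

{\it Step 3: $w$ vanishes on $B$.} In $2B$ we have $w=u-v$, so
$r^2Lw=h+(r^2f-v)$. As $|r^2f-v|\le r^2|f|+m\le M$, identity \eqref{bang} gives
\begin{equation}\label{absorb}
r^2\,w\,Lw\ge NM|w|\quad\text{on }2B .
\end{equation}
Suppose that $B(y,4\rho)\subset2B$ with $4\rho\le r$, and let $\eta$ be the
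cut-off function of $B(y,2\rho)$. By \eqref{absorb},
\[
\frac{NM}{r^2}\int\eta^2|w|\,d\mu\le-\int Dw\cdot D(\eta^2w)\,d\mu
=\int w^2|D\eta|^2\,d\mu-\int|D(\eta w)|^2\,d\mu .
\]
Also by \eqref{absorb}, Lemma \ref{mean} applies to $w$ with $a=0$. Dropping the
last integral above and using \eqref{doub}, we find
\begin{equation}\label{quad}
\|w\|_{L^\infty(B(y,\rho))}\le C\fint_{B(y,2\rho)}|w|\,d\mu
\le\frac{C_1r^2}{NM\rho^2}\,\|w\|^2_{L^\infty(B(y,4\rho))},
\end{equation}
where $C_1=C_1(Q,C_Q(2R),C_P(2R))$ does not depend on $N$.

For $j\ge0$ let $B_j=(1+2^{-j})B$ and $m_j=\|w\|_{L^\infty(B_j)}$. If
$y\in B_{j+1}$ and $\rho=2^{-j-3}r$, then $B(y,4\rho)\subset B_j$. Hence
\eqref{quad} yields
\[
m_{j+1}\le\frac{4^{j+3}C_1}{NM}\,m_j^2 .
\]
Choose $N=512\,C_1$. Then the numbers $b_j=4^jm_j/(2M)$ satisfy $b_0\le1$ and
$b_{j+1}\le b_j^2$. It follows that
$\|w\|_{L^\infty(B)}\le m_j\le2M\,4^{-j}$ for every $j$, so $v=u$ on $B$.
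\end{proof}

The second step is a global estimate. It is the only place where curvature
enters.

\begin{prop}\label{glob}
Assume \eqref{curv}. If $v\in D(A)$ and $v,Av\in L^\infty(X)$, then for every
$T>0$,
\[
\||Dv|\|_\infty\le\sqrt{\frac2T+c_\kappa(T)}\,
\Big(\frac12\|v\|_\infty+T\|Av\|_\infty\Big).
\]
\end{prop}

\begin{proof}
Write $c=c_\kappa(T)$ and $F=\|Av\|_\infty$. Fix a bounded function
$\varphi\ge0$ with $\int_X\varphi\,d\mu=1$, and let $\varphi_t=T_t\varphi$. The
symmetric bilinear form
\[
\Cov_t(g,h)=\int_X\big[T_t(gh)-T_tg\,T_th\big]\varphi\,d\mu,
\qquad g,h\in L^2(X)\cap L^\infty(X),
\]
satisfies $0\le\Cov_t(g,g)\le\|g\|_\infty^2$. Put
\[
V(t)=\Cov_t(v,v)=\int_Xv^2\varphi_t\,d\mu-\int_X(T_tv)^2\varphi\,d\mu,
\qquad E(t)=\int_X|Dv|^2\varphi_t\,d\mu .
\]
Integrating \eqref{curv} against $\varphi$ gives
\begin{equation}\label{VE}
V(t)/t^2\le(2/t+c)\,E(t),\qquad0<t<T .
\end{equation}

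For $t>0$, both $v$ and $\varphi_t$ are bounded elements of $H^{1,2}(X)$. By the
Leibniz rule,
\[
\frac d{dt}\int_Xv^2\varphi_t\,d\mu=-\E(v^2,\varphi_t)
=2E(t)-2\E(v,v\varphi_t)=2E(t)+2\int_Xv\,Av\,\varphi_t\,d\mu .
\]
The derivative of $\int_X(T_tv)^2\varphi\,d\mu$ is
$2\int_XT_tv\,T_t(Av)\,\varphi\,d\mu$. Thus $V'=2E+2\Cov_t(v,Av)$, and the
Cauchy--Schwarz inequality for $\Cov_t$ gives
\begin{equation}\label{Vprime}
|V'-2E|\le2F\sqrt V .
\end{equation}
As $t\to0$, we have $T_tv\to v$ and $\varphi_t\to\varphi$ in $L^2(X)$, with
$0\le\varphi_t\le\|\varphi\|_\infty$. Hence $V(t)\to0$ and, by dominated
convergence, $E(t)\to E(0)$. Then \eqref{Vprime} shows that $V(t)/t\to2E(0)$.

Now let $W(t)=(2/t+c)V(t)$, so that $W(0^+)=4E(0)$. By \eqref{VE} and
\eqref{Vprime}, on $(0,T)$ we have
\[
W'=\Big(\frac2t+c\Big)V'-\frac{2V}{t^2}\ge\Big(\frac2t+c\Big)(V'-2E)
\ge-2F\sqrt{\frac2t+c}\,\sqrt W .
\]
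So for every $\varepsilon>0$,
\[
\big(\sqrt{W+\varepsilon}\,\big)'\ge-F\sqrt{2/t+c}\ge-F\sqrt{2/T+c}\,\sqrt{T/t}.
\]
Integrate over $(0,T)$, let $\varepsilon\to0$, and use
$V(T)\le\|v\|_\infty^2$. The result is
\[
2\Big(\int_X|Dv|^2\varphi\,d\mu\Big)^{1/2}
\le\sqrt{2/T+c}\,\big(\|v\|_\infty+2TF\big).
\]
Taking the supremum over $\varphi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
Let $v$ be given by Proposition \ref{ext}. Then $Du=Dv$ on $B$, and we apply
Proposition \ref{glob} with $T=r^2$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Let $a=\|\lambda\|_{L^\infty(2B)}$, $r=\theta R/8$ and $x\in B$. The ball
$B(x,8r)$ is small and lies in $2B$. Since $B\subset B(x,2R)$, condition
\eqref{doub} gives
\[
\mu(2B)\le C\mu(B)\le C\mu(B(x,2R))\le C\mu(B(x,8r)).
\]
As $u\,Lu\ge-au^2$, Lemma \ref{mean} now yields
\[
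\|u\|_{L^\infty(B(x,4r))}\le C(1+aR^2)^{n/2}\fint_{2B}|u|\,d\mu .
\]
Apply Theorem \ref{t3.1} on $B(x,r)$ with $f=-\lambda u$. Since
$c_\kappa(r^2)\le c_\kappa(R^2)$, we obtain
\[
\||Du|\|_{L^\infty(B(x,r))}\le C(1+aR^2)^{n/2+1}
\Big(\frac1R+\sqrt{c_\kappa(R^2)}\Big)\fint_{2B}|u|\,d\mu .
\]
Finitely many of the balls $B(x,r)$ cover $B$, and $n/2+1=Q/2+2$.
\end{proof}

For Theorem \ref{t1.2} we also quote the elliptic Harnack inequality
\cite{bm,ks}; see \cite{bb} for local hypotheses. Under \eqref{doub} and
\eqref{poin} there is an absolute constant $\delta\in(0,1/2)$ such that every
positive Cheeger-harmonic function $u$ in $B(x,R)$ satisfies
\begin{equation}\label{harnack}
\operatorname*{ess\,sup}_{B(x,2\delta R)}u
\le C\operatorname*{ess\,inf}_{B(x,2\delta R)}u .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1.2}]
Constants that are valid in \eqref{doub}--\eqref{curv} at one scale remain valid
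at all smaller scales. Let $x\in B$, so that $B(x,R)\subset2B$.
Theorem \ref{t1.1} with $\lambda=0$ and \eqref{harnack} show that, on
$B(x,\delta R)$,
\[
|Du|\le C\Big(\frac1R+\sqrt{c_\kappa(R^2)}\Big)\fint_{B(x,2\delta R)}u\,d\mu
\le C\Big(\frac1R+\sqrt{c_\kappa(R^2)}\Big)u .
\]
This proves (i). For (ii), apply (i) to the balls $B(x,\rho)$ with $x\in B$ and
$\rho=\frac12\min\{R,1\}$, and note that $1/\rho\le2+2/R$.
\end{proof}

\begin{rem}\label{r4.1}
The summand $1$ in Theorem \ref{t1.2}(ii) cannot be removed while keeping $C$
independent of $c_\kappa(1)$. Take $X=\mathbb R$, $d\mu=e^x\,dx$ and $Dg=g'$.
Then \eqref{doub} and \eqref{poin} hold, $Lg=g''+g'$, and $T_tg(x)$ is the
integral of $g$ against the Gaussian law of mean $x+t$ and variance $2t$. By the
Gaussian Poincar\'e inequality, \eqref{curv} holds with
$c_\kappa\equiv\varepsilon$ for every $\varepsilon>0$. The function $u=e^{-x}$
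is positive and harmonic on every ball, and $|Du|/u=1$. This is not bounded by
$C(\sqrt\varepsilon+1/R)$ as $\varepsilon\to0$ and $R\to\infty$.
\end{rem}

\end{document}
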